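\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IQC}{\mathrm{IQC}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Le}{\mathrm{Le}}
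\newcommand{\Out}{\mathrm{Out}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\conc}{{}^{\frown}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{No Factor of the Medvedev Lattice Captures IQC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Skvortsova, intuitionistic propositional logic is the theory of a factor of the Medvedev lattice. We show that nothing of the kind is true for intuitionistic predicate logic (IQC), even without equality and function symbols. The first-order theory of every non-trivial factor is $\Pi^1_1$-hard, whether the quantifiers range over the natural numbers or over Baire space. Moreover, there is one unprovable sentence which holds in all factors over all domains. For the Muchnik lattice the answer is the opposite: its factor by the non-low functions captures IQC exactly.
\end{abstract}

\maketitle

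\section{Introduction}

Kolmogorov \cite{kolmogorov} proposed to read intuitionistic logic as a calculus of problems. Medvedev \cite{medvedev} and Muchnik \cite{muchnik} turned this proposal into mathematics by taking a problem to be the set of its solutions in Baire space. If solutions have to be transformed into one another uniformly, one obtains the \emph{Medvedev lattice} $\M$; otherwise one obtains the \emph{Muchnik lattice} $\M_w$.

Both lattices validate more than intuitionistic propositional logic (IPC). The remedy is to pass to a factor $\M/\A$, in which falsity is interpreted by a mass problem $\A$ that may have solutions. Skvortsova \cite{skvortsova} found a factor of $\M$ with theory IPC, and Sorbi and Terwijn \cite{sorbi-terwijn-2012} found one of $\M_w$. Kuyper \cite{kuyper-muchnik,kuyper-medvedev} gave more natural examples for both lattices, and Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss} recently obtained such factors for computation with partial information. So, for propositional logic, mass problems do what Kolmogorov wanted.

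Kolmogorov's paper also explains the universal quantifier: to solve $\forall x\,\phi(x)$ is to give a general method which solves $\phi(x)$ for each $x$. In \cite{kuyper-fo}, Kuyper extended Medvedev's semantics along these lines, with quantifiers ranging over $\omega$, and looked for an analogue of Skvortsova's theorem. He proved partial positive results, but he also showed, by a version of Tennenbaum's theorem, that factors and intervals do not in general give intuitionistic predicate logic (IQC) with decidable equality. That argument concerns the language of arithmetic, in a semantics where function symbols must denote computable functions. One could therefore still hope that a well-chosen factor captures the pure predicate calculus, perhaps over richer domains, or at least that it gives some axiomatisable logic.

In this paper we settle the matter for the pure predicate calculus, that is, without equality or function symbols. Write $\Th_X(\M/\A)$ for the set of sentences which hold in $\M/\A$ when the quantifiers range over $X$. Our main theorem applies to every non-trivial factor.

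\begin{restatable}{thm}{mainthm}\label{thm-main}
Let $\A$ be a mass problem without computable elements. Then $\Th_\omega(\M/\A)$ and $\Th_{\omega^\omega}(\M/\A)$ are $\Pi^1_1$-hard under many-one reducibility.
\end{restatable}

Thus none of these theories is arithmetical, and none has a hyperarithmetical set of axioms. This includes the factors from \cite{skvortsova} and \cite{kuyper-medvedev}, whose propositional theory is IPC.

Changing the domain does not restore completeness either. Let us allow as a domain any set whose elements are given by names in Baire space; every represented space is an example.

\begin{restatable}{thm}{domainthm}\label{thm-domain}
There is a sentence which is not provable in $\IQC$, but which holds in every factor of the Medvedev lattice over every domain. Over $\omega$ there is such a sentence with only one individual variable.
\end{restatable}

For the domain $\omega$, the sentence is
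\[\bigl(\forall x\,(Q(x)\vee(Q(x)\to\delta))\to\delta\bigr)\to\delta,
\qquad\text{where }\delta=(U\to V)\vee(V\to U).\]
Both theorems are caused by uniformity. Once it is dropped, the factor which captures IPC in \cite{kuyper-muchnik} captures all of predicate logic.

\begin{restatable}{thm}{muchnikthm}\label{thm-muchnik}
$\Th_{\omega^\omega}\bigl(\M_w/\{f\mid f\text{ is not low}\}\bigr)=\IQC$.
\end{restatable}

So the same mass problem and the same domain give IQC in one lattice and a $\Pi^1_1$-hard theory in the other. Theorem \ref{thm-muchnik} is the easy half of this contrast, as it follows quickly from the work in \cite{kuyper-muchnik}. It also implies that, over a suitable domain, a factor of the Medvedev lattice does capture the disjunction-free fragment of IQC (Corollary \ref{cor-free}).

The closest precedents for Theorem \ref{thm-main} are Plisko's theorems that the predicate logic of Kleene realisability is not arithmetical \cite{plisko-1977} and that the logic of absolute realisability is $\Pi^1_1$-complete \cite{plisko-1984}. Like Plisko, we have to eliminate non-standard numbers. His method is Tennenbaum's theorem, which depends on realisers being computable and on negation having its usual meaning. We can rely on neither, since our sentences must work for all $\A$ at once. Instead we use that the choice between two disjuncts is made after a finite computation. We write down axioms which say that a certain choice requires more than $c$ queries, and this forces $c$ to be standard. The programs which exploit this are forms of Spector's bar recursion \cite{spector}, close to the variants of Berardi, Bezem and Coquand \cite{bbc} and of Berger and Oliva \cite{berger-oliva}. Those variants need the result of the recursion to be a finite object, whereas solutions of mass problems are infinite. The new observation is that for a disjunction such as $\delta$ it is enough to know which disjunct is chosen, because the rest of a solution can then be reconstructed.

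We write $\omega^\omega$ for Baire space, $\conc$ for concatenation and $\Phi_e$ for the Turing functional with index $e$. If $f=n\conc g$, we call $n$ the \emph{tag} of $f$ and write $f^-$ for $g$. Background on computability theory can be found in Rogers \cite{rogers}, on mass problems in Sorbi \cite{sorbi}, and on IQC and its Kripke semantics in Troelstra and van Dalen \cite{tvd}.

\section{Preliminaries}

We begin with the operations on mass problems. For $f=e\conc f^-$, let $f\cdot g=\Phi_e(f^-\oplus g)$, which we regard as undefined unless it is total. We abbreviate $(f\cdot g)\cdot h$ by $f\cdot g\cdot h$. A number $n$ which occurs as an argument stands for the constant function with value $n$.

\begin{defi}{\rm (Medvedev \cite{medvedev})}
A \emph{mass problem} is a subset of $\omega^\omega$, and its elements are its \emph{solutions}. We write $\A\leq_\M\B$ if some Turing functional maps $\B$ into $\A$. Furthermore,
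\begin{align*}
\A\oplus\B&=\{f\oplus g\mid f\in\A,\ g\in\B\},\\
\A\otimes\B&=\{0\conc f\mid f\in\A\}\cup\{1\conc g\mid g\in\B\},\\
\A\to\B&=\{f\mid f\cdot g\in\B\text{ for all }g\in\A\}.
\end{align*}
\end{defi}

These operations make the degrees of mass problems into a Brouwer algebra $\M$. The factor $\M/\A$ is isomorphic to the interval of degrees below $\A$. It is trivial exactly when $\A$ has a computable solution.

Next we add quantifiers. Our language has countably many predicate symbols of each arity, including arity $0$, and has no equality, constants or function symbols.

\begin{defi}
A \emph{domain} is a set $X$ together with a non-empty mass problem $\E(x)$ of \emph{names} for each $x\in X$, such that some element has a computable name. In the domain $\omega$ the only name of $n$ is the constant function with value $n$. In the domain $\omega^\omega$ the only name of $x$ is $x$.
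\end{defi}

\begin{defi}\label{def-structure}
A \emph{structure} over $X$ in $\M/\A$ assigns a mass problem $\sem{R(\vec x)}$ to each predicate symbol $R$ and each tuple $\vec x$ from $X$ of the right length. For each $R$ we require that a solution of $\sem{R(\vec x)}$ can be computed uniformly from names of $\vec x$ and a solution of $\A$. We put $\sem{\bot}=\A$, interpret $\wedge$, $\vee$ and $\to$ by $\oplus$, $\otimes$ and $\to$, and let
\begin{align*}
\sem{\forall x\,\phi(x)}&=\{f\mid f\cdot a\in\sem{\phi(x)}\text{ for all }x\in X\text{ and }a\in\E(x)\},\\
\sem{\exists x\,\phi(x)}&=\{a\oplus f\mid a\in\E(x)\text{ and }f\in\sem{\phi(x)}\text{ for some }x\in X\}.
\end{align*}
A sentence $\phi$ \emph{holds} if $\sem{\phi}$ has a computable solution. The set of sentences which hold in all structures over $X$ in $\M/\A$ is denoted by $\Th_X(\M/\A)$.
\end{defi}

We often call a solution of $\sem{\phi}$ a solution of $\phi$. Over $\omega$, a solution of $\forall x\,\phi(x)$ amounts to a sequence of solutions of $\phi(0),\phi(1),\dots$, so we recover the semantics of \cite{kuyper-fo}. Finite domains are also allowed there. They add nothing in the absence of equality, since a structure over a finite domain can be pulled back to $\omega$. For general domains, Definition \ref{def-structure} is function realisability with $\A$ in the place of falsity. The usual induction on derivations gives soundness; see van Oosten \cite{vanoosten}, and \cite{kuyper-fo} for the domain $\omega$.

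\begin{prop}\label{prop-sound}
If $\IQC$ proves $\phi(\vec x)$, then in each structure a solution of $\phi(\vec x)$ can be computed uniformly from names of $\vec x$.
\end{prop}

We will describe Turing functionals informally, using the following conventions. If $\Psi=\Phi_e$, then $\lambda g.\Psi(f\oplus g)$ denotes $e\conc f$. This is a total function, computed uniformly from $f$, regardless of where $\Psi$ converges. Expressions with more parameters are read in the same way. By the recursion theorem, the definition of $\Psi$ may refer to $\Psi$ itself inside such an expression.

\begin{defi}
Let $G$ be a Turing functional, possibly with a further fixed oracle, and let $s=(p_0,\dots,p_{k-1})$ be a finite sequence of functions. We say that $G$ \emph{decides} $i\in\{0,1\}$ \emph{on} $s$ if the computation of $G(\bigoplus_n p_n)(0)$ halts with output $i$ within $k$ steps, without querying any $p_n$ with $n\geq k$.
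\end{defi}

This relation is uniformly decidable from $s$ and the oracle of $G$. If $G$ decides $i$ on $s$, then $G(\bigoplus_n p_n)$ has tag $i$ for every infinite sequence extending $s$ on which it is defined. Conversely, if $G(\bigoplus_n p_n)$ is defined and has tag $i\in\{0,1\}$, then $G$ decides $i$ on all sufficiently long initial segments of $(p_n)_{n\in\omega}$.

\section{A sentence which holds in every factor}\label{sec-sentence}

In this section we prove Theorem \ref{thm-domain}. The following lemma contains, in its simplest form, the recursion on which the whole paper rests.

\begin{lem}\label{lem-bar}
Let $\U,\V,\PP_0,\PP_1,\dots$ be mass problems and let $\D=(\U\to\V)\otimes(\V\to\U)$. Suppose that $g,u,v\in\omega^\omega$ satisfy:
\begin{enumerate}[\rm (i)]
\item $g\cdot\bigoplus_n p_n\in\D$ whenever $p_n\in\PP_n$ for all $n$;
\item $u\cdot n\in(\PP_n\to\D)\to\D$ for all $n$;
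\item $v\cdot n\in\D\to\PP_n$ for all $n$.
\end{enumerate}
Then a solution of $\D$ can be computed from $g\oplus u\oplus v$, by a functional which does not depend on the mass problems.
\end{lem}
\begin{proof}
Let $G$ be the functional $f\mapsto g\cdot f$. Call $s=(p_0,\dots,p_{k-1})$ \emph{admissible} if $p_n\in\PP_n$ for all $n<k$. We define $\Psi(s)$ by recursion, in two cases.

\emph{Case 1: $G$ decides some $i$ on $s$.} By symmetry we may assume that $i=0$. For $a\in\omega^\omega$ let $w_a=1\conc(\lambda b.a)$, extend $s$ by putting $p_n=v\cdot n\cdot w_a$ for $n\geq k$, and let $t_a=G(\bigoplus_n p_n)$. Put
\[\Psi(s)=0\conc(\lambda a.\,t_a^-\cdot a).\]
If $s$ is admissible, this is a solution of $\D$. Indeed, let $a\in\U$. Then $w_a\in\D$, so $p_n\in\PP_n$ for all $n$, and therefore $t_a\in\D$. Since $G$ decides $0$ on $s$, the tag of $t_a$ is $0$. Thus $t_a^-\in\U\to\V$ and $t_a^-\cdot a\in\V$.

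\emph{Case 2: otherwise.} Put $\Psi(s)=u\cdot k\cdot(\lambda p.\Psi(s\conc p))$.

Call an admissible $s$ \emph{bad} if $\Psi(s)$ is undefined or is not in $\D$. A bad $s$ falls under Case 2, and by (ii) there is a $p\in\PP_k$ such that $s\conc p$ is bad. So if the empty sequence were bad, there would be $p_n\in\PP_n$ such that all initial segments of $(p_n)_{n\in\omega}$ are bad. By (i), however, all sufficiently long initial segments fall under Case 1. Hence $\Psi(\emptyset)\in\D$.
\end{proof}

Fix nullary predicate symbols $U,V$, a unary symbol $Q$ and a binary symbol $\Ap$. Let
\begin{align*}
\delta&=(U\to V)\vee(V\to U),\\
\theta(x)&=Q(x)\vee(Q(x)\to\delta),\\
\beta_0&=(\forall x\,\theta(x)\to\delta)\to\delta,\\
\beta&=\Bigl(\forall x\forall y\,\bigl((Q(x)\to Q(y))\vee\Ap(x,y)\bigr)\wedge\forall x\,(\Ap(x,x)\to\delta)\Bigr)\to\beta_0.
\end{align*}
The premise of $\beta$ is a weak form of decidable equality. By continuity it will let us divide an arbitrary domain into countably many pieces.

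\begin{prop}\label{prop-beta}
The sentence $\beta$ has a computable solution over every domain, for every interpretation of the predicate symbols by mass problems.
\end{prop}
\begin{proof}
Let $\D=\sem{\delta}$. Let $d$ and $r$ be solutions of the two conjuncts in the premise of $\beta$, and let $Y$ be a solution of $\forall x\,\theta(x)\to\delta$. We have to compute a solution of $\D$ uniformly from $d$, $r$ and $Y$.

Call a string $\sigma$ \emph{good} if the computation of the tag of $d\cdot a\cdot b$ halts with output $0$ within $|\sigma|$ steps when only the initial segment $\sigma$ of $a$ and of $b$ is available. This is decidable in $d$. Two facts follow from the definition. First, if $a\in\E(x)$ and $b\in\E(y)$ extend the same good string, then $(d\cdot a\cdot b)^-$ is a solution of $Q(x)\to Q(y)$. Second, if $a$ is a name and $d\cdot a\cdot a$ has tag $0$, then $a$ extends a good string.

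Let $\sigma_0,\sigma_1,\dots$ be a computable list of all strings, and let
\[\PP_n=\{f\mid f\cdot a\in\sem{\theta(x)}\text{ whenever }\sigma_n\text{ is good},\ x\in X\text{ and }\sigma_n\subseteq a\in\E(x)\}.\]
We compute functions as in (i)--(iii) of Lemma \ref{lem-bar}.

For (i), let $p_n\in\PP_n$ for all $n$. Given a name $a$ of some $x$, we solve $\theta(x)$ as follows. If $d\cdot a\cdot a$ has tag $1$, then $r$ gives us a $w\in\D$, and we output $1\conc(\lambda c.w)$. If it has tag $0$, we search for a good $\sigma_n\subseteq a$ and output $p_n\cdot a$. This is a solution of $\forall x\,\theta(x)$, to which we apply $Y$.

For (ii), let $K\in\PP_n\to\D$. Put
\[f_{a,c}=\lambda b.\,0\conc\bigl((d\cdot a\cdot b)^-\cdot c\bigr)
\qquad\text{and}\qquad
f=\lambda a.\,1\conc(\lambda c.\,K\cdot f_{a,c}).\]
Suppose that $\sigma_n$ is good, that $\sigma_n\subseteq a\in\E(x)$ and that $c\in\sem{Q(x)}$. By the first fact above, $f_{a,c}\in\PP_n$, so $K\cdot f_{a,c}\in\D$. This shows that $f\in\PP_n$, and therefore $K\cdot f\in\D$.

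For (iii), send $w\in\D$ to $\lambda a.\,1\conc(\lambda c.w)$. The lemma now yields a solution of $\D$.
\end{proof}

\domainthm*
\begin{proof}
By Proposition \ref{prop-beta}, the sentence $\beta$ holds in every structure. Over $\omega$ so does $\beta_0$. Namely, if we interpret $\Ap(x,y)$ by $\sem{\delta}$ for $x=y$ and by $\omega^\omega$ for $x\neq y$, then the premise of $\beta$ has a computable solution.

It remains to refute both sentences in a Kripke model. Take a chain of nodes $w_0<w_1<\dots$ and two incomparable nodes $u,v$ above the whole chain. The domain is $\omega$ at each node, and $\Ap$ is inequality. The node $w_n$ forces $Q(m)$ if and only if $m<n$, while $u$ and $v$ force all $Q(m)$. Finally, $U$ is forced only at $u$, and $V$ only at $v$.

The premise of $\beta$ is forced everywhere, and $\delta$ is forced exactly at $u$ and $v$. The node $w_n$ forces neither $Q(n)$ nor $Q(n)\to\delta$, the latter because of $w_{n+1}$. So no $w_n$ forces $\forall x\,\theta(x)$. Thus $w_0$ forces $\forall x\,\theta(x)\to\delta$ but not $\delta$, and it refutes both $\beta_0$ and $\beta$.
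\end{proof}

\section{From well-founded trees to computable solutions}\label{sec-wf}

We now turn to Theorem \ref{thm-main}. In this section and the next, the domain is $\omega$. We identify finite strings with natural numbers by a primitive recursive coding in which $0$ is the empty string. Fix a uniformly primitive recursive sequence $(T_e)_{e\in\omega}$ of non-empty subtrees of $\omega^{<\omega}$ such that
\[\{e\mid T_e\text{ has no infinite path}\}\]
is $\Pi^1_1$-complete; see \cite[Chapter 16]{rogers}. We will compute from $e$ a sentence which holds in every factor if $T_e$ has no infinite path, and which fails in every non-trivial factor otherwise.

First we need to describe $T_e$ by finitely many axioms. By a \emph{Horn clause} we mean the universal closure of a formula $R_1\wedge\dots\wedge R_j\to R_0$, where $j\geq0$ and all $R_i$ are atomic.

\begin{lem}\label{lem-horn}
From $e$ we can compute a finite set $\Gamma_e$ of Horn clauses, in the symbols $Z$, $S$, $\Out$ and some auxiliary symbols, which is true under a classical interpretation on $\omega$ with the following properties.
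\begin{enumerate}[\rm (i)]
\item $Z(x)$ means $x=0$, and $S(x,y)$ means $y=x+1$.
\item $\Out(m,n)$ is false exactly when $n$ is an immediate extension of $m$ and $n\in T_e$.
\item Every true instance of $\Out$ can be derived from true instances of $Z$ and $S$ by finitely many applications of the clauses.
\end{enumerate}
\end{lem}
\begin{proof}
The relation in (ii) is the set of zeros of a primitive recursive function $F$, obtained effectively from $e$. Take an auxiliary symbol for the graph of each function occurring in the definition of $F$, and write the defining equations as Horn clauses. For example, the step of a primitive recursion becomes
\[S(k,k')\wedge R_f(k,\vec x,u)\wedge R_h(k,u,\vec x,v)\to R_f(k',\vec x,v).\]
Finally add the clause $R_F(m,n,z)\wedge Z(z)\to\Out(m,n)$.
\end{proof}

We extend this \emph{standard interpretation} by letting $\Eq$ be equality and $\Le$ be $\leq$. Take further symbols $P$, $L_0$, $L_1$ and $N$. Let $H_e$ be the conjunction of the universal closures of the following formulas, for $i=0,1$.
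\begin{enumerate}[\rm (H1)]
\item $\exists z\,Z(z)$, \ $\exists k'\,S(k,k')$, \ and the clauses in $\Gamma_e$;
\item $Z(z)\to\Le(z,c)$ \ and \ $S(k,k')\wedge\Le(k,c)\to\Eq(k,c)\vee\Le(k',c)$;
\item $\Eq(n,c)\wedge N(m,n,k)\to N(m,c,k)$;
\item $\Out(m,n)\to N(m,n,k)$;
\item $(\forall c\,N(n,c,k))\to N(m,n,k)$;
\item $S(k,k')\wedge(P(x)\to N(m,c,k'))\to N(m,c,k)$;
\item $(\forall x\,P(x))\to L_0(c)\vee L_1(c)$;
\item $((\forall x\,P(x))\to L_i(c))\to L_i(c)$;
\item $\Le(k,c)\wedge L_i(c)\to N(m,c,k)$.
\end{enumerate}
Let $\gamma$ be the sentence $\exists z\,(Z(z)\wedge\forall c\,N(z,c,z))$.

Axioms (H4) and (H5) set up an induction along the edges $(m,n)$ of $T_e$. By itself this would not give $\gamma$, because the domain may contain elements which are not numerals. These are dealt with by (H6)--(H9), in which $k$ acts as a counter. By (H6) we may assume one more instance of $P$ at the price of increasing the counter. By (H7)--(H9) we are done as soon as our assumptions determine a choice between $L_0(c)$ and $L_1(c)$, provided that the counter has not passed $c$. If $c$ is not a numeral, the counter never passes it.

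\begin{prop}\label{prop-wf}
Suppose that $T_e$ has no infinite path. Then there is a computable function which is a solution of $H_e\to\gamma$ over $\omega$ for every interpretation of the predicate symbols by mass problems.
\end{prop}
\begin{proof}
Let $h$ be a solution of $H_e$. Everything below is computed uniformly from $h$, without reference to the interpretation.

Using (H1), compute elements $\bar0,\bar1,\dots$ of the domain, together with solutions of $Z(\bar0)$ and of $S(\bar n,\overline{n+1})$ for all $n$. Whenever $\Out(m,n)$ is true in the standard interpretation, we can compute a solution of $\Out(\bar m,\bar n)$. To do so, search for a derivation as in Lemma \ref{lem-horn}(iii) and follow it, replacing each number $j$ by $\bar j$.

Next, let $c$ be any element of the domain. By (H2) we have a solution of $\Le(\bar0,c)$. From a solution of $\Le(\bar n,c)$, the second part of (H2) gives either a solution of $\Eq(\bar n,c)$, in which case we stop and say that $c$ has \emph{value} $n$, or a solution of $\Le(\overline{n+1},c)$, in which case we continue. After at most $k$ rounds we have therefore either found that $c$ has a value $n<k$, or obtained a solution of $\Le(\bar k,c)$.

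Let $G_c$ be the functional which turns $\bigoplus_x p_x$ into $\lambda x.p_x$ and then applies the solution of (H7) for $c$. If $p_x\in\sem{P(x)}$ for all $x$, then $G_c(\bigoplus_x p_x)$ is a solution of $L_0(c)\vee L_1(c)$.

A \emph{state} is a triple $(m,c,s)$ where $m\in T_e$, $c\in\omega$, and $s=(p_0,\dots,p_{k-1})$ with $p_x\in\sem{P(x)}$ for all $x<k$. We define $\Psi(m,c,s)$ by recursion, aiming at a solution of $N(\bar m,c,\bar k)$. The first of the following cases which applies is used.

\emph{Case 1: $c$ has a value $n<k$ and $\Out(m,n)$ is true.} Compute a solution of $\Out(\bar m,\bar n)$. Apply (H4) to obtain a solution of $N(\bar m,\bar n,\bar k)$, and then apply (H3).

\emph{Case 2: $c$ has a value $n<k$ and $\Out(m,n)$ is false.} Then $n$ is an immediate extension of $m$ in $T_e$. Apply (H5), for $\bar m,\bar n,\bar k$, to $\lambda c'.\Psi(n,c',s)$, and then apply (H3).

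\emph{Case 3: $G_c$ decides some $i$ on $s$.} Given a solution $w$ of $\forall x\,P(x)$, extend $s$ by putting $p_x=w\cdot x$ for $x\geq k$. Then $G_c(\bigoplus_x p_x)$ is a solution of $L_0(c)\vee L_1(c)$ with tag $i$, so it provides a solution of $L_i(c)$. This describes a solution of $(\forall x\,P(x))\to L_i(c)$, which (H8) turns into a solution of $L_i(c)$. Since Cases 1 and 2 do not apply, we also have a solution of $\Le(\bar k,c)$. Now apply (H9).

\emph{Case 4: otherwise.} Apply (H6) to our solution of $S(\bar k,\overline{k+1})$ and to the function $\lambda p.\Psi(m,c,s\conc p)$, taking for $x$ the element $k$ of the domain.

Call a state \emph{bad} if $\Psi(m,c,s)$ is undefined or is not a solution of $N(\bar m,c,\bar k)$. States in Cases 1 and 3 are not bad. If a state in Case 2 is bad, then so is $(n,c',s)$ for some $c'$. If a state in Case 4 is bad, then so is $(m,c,s\conc p)$ for some $p\in\sem{P(k)}$. So a bad state gives rise to an infinite sequence of bad states, each obtained from the previous one in one of these two ways.

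Since $T_e$ has no infinite path, Case 2 occurs only finitely often along such a sequence. From some point on, then, $m$ and $c$ are fixed, all states are in Case 4, and $s$ grows to an infinite sequence $(p_x)_{x\in\omega}$ with $p_x\in\sem{P(x)}$. But $G_c(\bigoplus_x p_x)$ is a solution of a disjunction, so $G_c$ decides some $i$ on all sufficiently long initial segments of this sequence. The corresponding states are not in Case 4, a contradiction.

Thus there are no bad states, and $\lambda c.\Psi(0,c,\emptyset)$ is a solution of $\forall c\,N(\bar0,c,\bar0)$. Together with $\bar0$ and the solution of $Z(\bar0)$, it gives a solution of $\gamma$.
\end{proof}

\section{From infinite paths to countermodels}\label{sec-counter}

Throughout this section, up to Proposition \ref{prop-ill}, we assume that $T_e$ has an infinite path. Let $\tau_j$ be its initial segment of length $j$, so $\tau_0=0$. We call the $\tau_j$ the \emph{path nodes} and the pairs $(\tau_j,\tau_{j+1})$ the \emph{path edges}.

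We want structures which lie in all non-trivial factors, including the factor by the non-computable functions. There $H_e$ has to be given a computable solution, although the path may be very complicated. We achieve this by letting the path affect only which solutions count as correct, and not how they are computed.

For $\C\subseteq\omega^\omega$, let
\[\C^*=\{t\oplus u\mid t\in\C\text{ or }t\oplus u\text{ is not computable}\}.\]
We call $t$ the \emph{data} of $t\oplus u$. Every atomic formula will be interpreted by a set $\C^*$, which we specify by saying which data are \emph{correct}, that is, belong to $\C$. Note that $\C^*$ contains all non-computable functions.

\begin{defi}
For $q\in\omega$, the structure $\St_q$ is given as follows.
\begin{enumerate}[\rm (i)]
\item For $Z$, $S$, $\Eq$, $\Le$, $\Out$ and the auxiliary symbols, all data are correct if the atomic formula is true in the standard interpretation, and no data are correct otherwise. We call these formulas \emph{arithmetical atoms}.
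\item For $P(x)$, the data $t$ denote the number $4x+(t(0)\bmod4)$. They are correct if this number is not $q$.
\item For $L_i(c)$, the data $t$ denote the set with index $t(0)$ in a fixed effective list of all sets of exactly $c+1$ numbers congruent to $i$ modulo $2$. They are correct if $q$ is not in this set.
\item A \emph{$k$-claim} is a pair $(\rho,F)$, where $\rho$ is a string and $F$ is a set of exactly $k+1$ numbers. It is \emph{relevant} if $\rho$ is a path node. For $N(m,n,k)$, the data $t$ enumerate $k$-claims: a value $0$ enumerates nothing, and a value $j+1$ enumerates the $j$th entry in a fixed effective list of all $k$-claims. If $(m,n)$ is not a path edge, all data are correct. If it is a path edge, $t$ is correct if it enumerates at least one relevant claim, and $q\notin F$ for every relevant claim $(\rho,F)$ which it enumerates.
\end{enumerate}
Symbols which do not occur in $H_e$ are interpreted by $\omega^\omega$.
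\end{defi}

In short, $q$ is a forbidden number, and $P$, $L_i$ and $N$ ask for numbers other than $q$. To use a solution of an implication we will run it on a guess and then discard the guess from the answer. A similar device is used by Sorbi and Terwijn \cite[Section 5]{sorbi-terwijn-2008} to embed free distributive lattices into $\M$.

\begin{lem}\label{lem-premise}
There is a computable function $h$ which is a solution of $H_e$ in every $\St_q$.
\end{lem}
\begin{proof}
The two existential axioms in (H1) are solved by the standard witnesses, and Horn clauses without premises are solved trivially. Every other axiom is an implication whose conclusion is an atom or a disjunction of two atoms. Given the values of the variables and a solution $u$ of the premise, we will compute a total function $t$, and a tag if one is needed. We then output $t\oplus u$, preceded by the tag.

If $u$ is not computable, this output is a solution. So we only need to check that $t$ is always total, and that it is correct when $u$ is computable. In that case every solution of an atom that we compute from $u$ has correct data. In particular, the arithmetical atoms in the premise are true. None of the following procedures uses $q$ or the path.
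\begin{itemize}
\item \emph{The clauses of $\Gamma_e$, {\rm (H2)} and {\rm (H4)}.} Let $t$ be constantly $0$. For the disjunction in (H2), choose the left disjunct if and only if $k=c$. If $u$ is computable, the chosen arithmetical atom is true. For (H4), note that $(m,n)$ is not a path edge if $\Out(m,n)$ is true.

\item (H3). Copy the data of the given solution of $N(m,n,k)$. If $u$ is computable, then $n=c$.

\item (H5). For each immediate extension $c$ of $n$, go through the claims $(\rho,F)$ enumerated by the data of $u\cdot c$. If $\rho$ is comparable with $c$, let $t$ enumerate $(\rho',F)$, where $\rho'$ is the longer of $\rho$ and $c$.

Suppose that $u$ is computable and $(m,n)=(\tau_j,\tau_{j+1})$. A pair $c,\rho$ produces a relevant claim if and only if $c=\tau_{j+2}$ and $\rho$ is a path node. So $t$ and the data of $u\cdot\tau_{j+2}$ have the same sets $F$ in their relevant claims. The latter data are correct for $N(\tau_{j+1},\tau_{j+2},k)$, and therefore $t$ is correct.

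\item (H6). If $k'\neq k+1$, then $u$ is not computable and any $t$ will do. Otherwise, let $u_1$ be the given solution of $P(x)\to N(m,c,k+1)$. Write $a_r$ for the constant function with value $r$. For $r<4$, this function is a solution of $P(x)$ unless $q=4x+r$. Run the computations of $u_1\cdot a_0$ and $u_1\cdot a_1$ in parallel. Whenever a value of the data of $u_1\cdot a_r$ converges and enumerates a $(k+1)$-claim $(\rho,F)$, let $t$ enumerate $(\rho,F')$, where $F'$ consists of the $k+1$ least elements of $F\setminus\{4x+r\}$. While waiting, $t$ outputs zeros, so it is total.

Suppose that $u$ is computable and $(m,c)$ is a path edge. At least one of $a_0,a_1$ is a solution of $P(x)$, so $t$ enumerates a relevant claim. Consider any relevant claim $(\rho,F')$ of $t$, coming from $a_r$. If $a_r$ is a solution of $P(x)$, then the data of $u_1\cdot a_r$ are correct and $q\notin F$. If it is not, then $q=4x+r$. In both cases $q\notin F'$.

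\item (H7). The data of $u\cdot0,\dots,u\cdot2c$ denote $2c+1$ distinct numbers, so $c+1$ of them have the same parity $i$. Choose the disjunct $L_i(c)$, and let $t$ denote the set of these $c+1$ numbers. If $u$ is computable, none of them is $q$.

\item (H8). For $r\in\{1-i,3-i\}$ let $b_r=\lambda x.a_r$. This is a solution of $\forall x\,P(x)$ unless $q\equiv r\pmod4$, so at least one of the two functions is a solution. Run the computations of $u\cdot b_r$ in parallel until the first value of the data of one of them converges, and let $t$ be constant with this value.

Suppose that $u$ is computable and that the value came from $b_r$. If $b_r$ is a solution of $\forall x\,P(x)$, then $t$ is correct. If it is not, then $q\equiv1-i\pmod2$, and all data for $L_i(c)$ are correct.

\item (H9). If $k>c$, then $u$ is not computable and any $t$ will do. Otherwise, let $F$ consist of the $k+1$ least elements of the set denoted by the data of the given solution of $L_i(c)$. Let $t$ enumerate the single claim $(\tau_0,F)$, where $\tau_0$ is the empty string. This claim is relevant, and $q\notin F$ if $u$ is computable.\qedhere
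\end{itemize}
\end{proof}

\begin{lem}\label{lem-conclusion}
No computable function is a solution of $\gamma$ in every $\St_q$.
\end{lem}
\begin{proof}
Suppose that $a\oplus(w_0\oplus w_1)$ is such a function. Since $w_0$ is a computable solution of an instance of $Z$, the witness named by $a$ is $0$. So $w_1\cdot\tau_1$ is a computable solution of $N(\tau_0,\tau_1,0)$ in every $\St_q$. Its data therefore enumerate a relevant $0$-claim $(\rho,\{q\})$ for some $q$. But then they are not correct in $\St_q$.
\end{proof}

We now combine the structures $\St_q$ into one by means of a parameter. Give every predicate symbol in $H_e\to\gamma$ an additional first argument, fill it with a new variable $y$, and let $\phi_e$ be the universal closure of the resulting formula. Note that $\phi_e$ is computable from $e$ and does not contain $\bot$.

\begin{prop}\label{prop-ill}
If $T_e$ has an infinite path and $\A$ has no computable elements, then $\phi_e\notin\Th_\omega(\M/\A)$.
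\end{prop}
\begin{proof}
Let $h$ be as in Lemma \ref{lem-premise}, and let $f_0,f_1,\dots$ be a (non-effective) list of all computable functions. By Lemma \ref{lem-conclusion}, for each $y$ there is a $q(y)$ such that $f_y\cdot y\cdot h$ is undefined or is not a solution of $\gamma$ in $\St_{q(y)}$. Interpret $R(y,\vec x)$ by the mass problem which interprets $R(\vec x)$ in $\St_{q(y)}$. Each of these mass problems contains all non-computable functions, and hence contains $\A$. So this is a structure in $\M/\A$.

If $f_y$ were a solution of $\phi_e$ in this structure, then $f_y\cdot y$ would be a solution of $H_e\to\gamma$ in $\St_{q(y)}$. Then $f_y\cdot y\cdot h$ would be a solution of $\gamma$ in $\St_{q(y)}$, contrary to the choice of $q(y)$.
\end{proof}

\begin{cor}\label{cor-omega}
Let $\A$ be a mass problem without computable elements. Then for every $e$ we have $\phi_e\in\Th_\omega(\M/\A)$ if and only if $T_e$ has no infinite path.
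\end{cor}
\begin{proof}
If $T_e$ has no infinite path, let $f$ be the function from Proposition \ref{prop-wf}. It does not depend on the interpretation, so $\lambda y.f$ is a computable solution of $\phi_e$ in every structure. The converse is Proposition \ref{prop-ill}.
\end{proof}

The reduction does not depend on $\A$. So the common theory over $\omega$ of any non-empty class of non-trivial factors is also $\Pi^1_1$-hard.

The construction also relativises to intervals. For $\B\leq_\M\A$, passing from $\M/\A$ to the interval $[\B,\A]$ amounts to joining all mass problems with $\B$. A sentence $\phi$ then holds if $\sem{\phi}\leq_\M\B$. Thus Theorem \ref{thm-domain} applies to all intervals, and we also have the following.

\begin{cor}
Let $\B\leq_\M\A$, and suppose that some $b\in\B$ computes no element of $\A$. Then the first-order theory of $[\B,\A]$ over $\omega$ is $\Pi^1_1$-hard.
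\end{cor}
\begin{proof}
If $T_e$ has no infinite path, then $\phi_e$ has a computable solution as before. Otherwise, replace `computable' by `computable in $b$' in the definition of $\C^*$, in the case distinctions on $u$ in Lemma \ref{lem-premise}, in Lemma \ref{lem-conclusion}, and in the choice of the list $f_0,f_1,\dots$. The same arguments give a structure in $\M/\A$ in which $b$ computes no solution of $\phi_e$.
\end{proof}

\section{Quantifying over Baire space}

To finish the proof of Theorem \ref{thm-main}, we show that the domain $\omega^\omega$ can simulate the domain $\omega$. As in Section \ref{sec-sentence}, the reason is that a decidable equivalence relation on Baire space has open classes.

\begin{prop}\label{prop-baire}
For every $\A$ we have $\Th_\omega(\M/\A)\leq_m\Th_{\omega^\omega}(\M/\A)$.
\end{prop}
\begin{proof}
Given a sentence $\phi$, let $x\sim y$ be the conjunction of the formulas
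\[\forall\vec u\,\forall\vec v\,\bigl(R(\vec u,x,\vec v)\leftrightarrow R(\vec u,y,\vec v)\bigr),\]
one for each argument place of each symbol $R$ in $\phi$. Then $\IQC$ proves $x\sim y\to(\psi(x)\leftrightarrow\psi(y))$ for every formula $\psi$ in these symbols. Take a new binary symbol $\Ap$, and let
\[\Delta=\forall x\forall y\,(x\sim y\vee\Ap(x,y))\wedge\forall x\,\neg\Ap(x,x).\]
We show that $\phi\in\Th_\omega(\M/\A)$ if and only if $(\Delta\to\phi)\in\Th_{\omega^\omega}(\M/\A)$.

Suppose that $\phi$ fails in a structure over $\omega$. Pull this structure back along the map $x\mapsto x(0)$. Interpret $\Ap(x,y)$ by $\A$ if $x(0)=y(0)$, and by $\omega^\omega$ otherwise. Then $\Delta$ has a computable solution. The map $x\mapsto x(0)$ is computable and has a computable right inverse, so by induction each subformula of $\phi$ has uniformly equivalent interpretations in the two structures. Thus $\Delta\to\phi$ fails over $\omega^\omega$.

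Conversely, suppose that $\phi\in\Th_\omega(\M/\A)$, and let $\St$ be a structure over $\omega^\omega$. Let $x_0,x_1,\dots$ be a uniformly computable list of the functions which are eventually zero. Restricting $\St$ to these points gives a structure $\St'$ over $\omega$, in which $\phi$ has a computable solution.

Let $d\oplus r$ be a solution of $\Delta$ in $\St$. From $d\oplus r$ and $x$ we can compute an $n$ together with a solution of $x\sim x_n$. Indeed, if $d\cdot x\cdot x$ has tag $1$, then $r$ gives a solution of $\A$, and hence one of $x\sim x_0$. If it has tag $0$, then so does $d\cdot x\cdot x_n$ for every $x_n$ which agrees with $x$ on a long enough initial segment, and we can search for an $n$ giving tag $0$.

It follows by induction on the subformulas $\psi$ of $\phi$ that solutions of $\psi(x_{n_1},\dots,x_{n_j})$ in $\St$ and solutions of $\psi(n_1,\dots,n_j)$ in $\St'$ can be computed from each other, uniformly in $d\oplus r$ and $n_1,\dots,n_j$. Only two steps are not immediate: passing from $\St'$ to $\St$ for a universal quantifier, and from $\St$ to $\St'$ for an existential quantifier. In both we replace the given $x$ by an $x_n$ with $x\sim x_n$ and use Proposition \ref{prop-sound}. So a solution of $\phi$ in $\St$ can be computed uniformly from a solution of $\Delta$.
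\end{proof}

\mainthm*
\begin{proof}
Combine Corollary \ref{cor-omega} with Proposition \ref{prop-baire}.
\end{proof}

\section{A factor of the Muchnik lattice capturing IQC}

Finally, we drop uniformity. Muchnik degrees can be identified with the mass problems which are upwards closed under Turing reducibility. The non-uniform counterpart of Definition \ref{def-structure} then takes the following form, in the spirit of the sheaf semantics of Basu and Simpson \cite{basu-simpson}.

\begin{defi}
Let $\A$ be upwards closed. A \emph{structure} over $\omega^\omega$ in $\M_w/\A$ assigns to each atomic formula $R(\vec x)$ an upwards closed mass problem containing $\A$. For formulas whose parameters are computable in $f$, we define $f\Vdash\phi$ as follows.
\begin{enumerate}[\rm (i)]
\item $f\Vdash R(\vec x)$ if $f$ is in the assigned mass problem, and $f\Vdash\bot$ if $f\in\A$.
\item Conjunction and disjunction are evaluated at $f$.
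\item $f\Vdash\phi\to\psi$ if every $g\geq_T f$ with $g\Vdash\phi$ satisfies $g\Vdash\psi$.
\item $f\Vdash\forall x\,\phi(x)$ if $g\Vdash\phi(x)$ for all $g\geq_T f$ and all $x\leq_T g$.
\item $f\Vdash\exists x\,\phi(x)$ if $f\Vdash\phi(x)$ for some $x\leq_T f$.
\end{enumerate}
We let $\Th_{\omega^\omega}(\M_w/\A)$ be the set of sentences which are forced by the computable functions in every structure.
\end{defi}

Clause (iv) says that $f\oplus x$ solves $\phi(x)$ for each $x$, but not necessarily by one method. The elements of $\A$ force everything. So a structure is just a Kripke model on the complement of $\A$, with domain $\{x\mid x\leq_T f\}$ at $f$, and $\IQC$ is sound for this semantics.

Recall that a \emph{p-morphism} between preorders is an order-preserving surjection $\alpha$ such that, whenever $\alpha(f)\leq w$, there is a $g\geq f$ with $\alpha(g)=w$. We use the following result.

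\begin{thm}{\rm (Kuyper \cite[Theorem 4.3 and Proposition 5.6]{kuyper-muchnik})}\label{thm-low}
There is a p-morphism from the low functions, ordered by $\leq_T$, onto the tree $2^{<\omega}$.
\end{thm}

It is well known that $2^{<\omega}$ in turn has a p-morphism $\eta$ onto any countable poset $W$ with a least element. For each $w\in W$, list the elements above or equal to $w$ as $e_w(0),e_w(1),\dots$, with each occurring infinitely often. Send the empty string to the least element, and put $\eta(\sigma\conc0)=\eta(\sigma)$ and $\eta(\sigma\conc1)=e_{\eta(\sigma)}(|\sigma|)$.

\muchnikthm*
\begin{proof}
Let $\A$ be the set of non-low functions, and let $\phi$ be a sentence which is not provable in $\IQC$. By Kripke's completeness theorem (see \cite[Chapter 2]{tvd}), $\phi$ is refuted at the least node of a Kripke model on a countable poset $W$ with non-empty countable domains $K_w$. By Theorem \ref{thm-low} and the remark following it, there is a p-morphism $\alpha$ from the low functions onto $W$. It is constant on each Turing degree and sends the computable functions to the least node.

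Every Turing degree is infinite. So we can choose a map $\pi$ on the low functions which, for each low $f$, maps the degree of $f$ onto $K_{\alpha(f)}$. Since $\alpha$ preserves the order and the domains increase, $\pi$ also maps $\{x\mid x\leq_T f\}$ onto $K_{\alpha(f)}$. Assign to $R(\vec x)$ the upwards closed set
\[\A\cup\{f\mid f\text{ is low},\ \vec x\leq_T f\text{ and }\alpha(f)\Vdash R(\pi(\vec x))\}.\]
We claim that for all formulas $\psi$, all low $f$ and all $\vec x\leq_T f$,
\[f\Vdash\psi(\vec x)\quad\text{if and only if}\quad\alpha(f)\Vdash\psi(\pi(\vec x)).\]
This follows by induction on $\psi$. In clauses (iii) and (iv) we may ignore the non-low $g$, since they force everything. As $g$ ranges over the low functions above $f$, the node $\alpha(g)$ ranges over all nodes above $\alpha(f)$. As $x$ ranges over the functions computable in $g$, the element $\pi(x)$ ranges over $K_{\alpha(g)}$. So each clause turns into the corresponding clause for the Kripke model. In particular, the computable functions do not force $\phi$.
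\end{proof}

The proof works equally well with the low functions replaced by any splitting class in the sense of \cite{kuyper-muchnik}. It also shows that disjunction cannot be avoided in Theorem \ref{thm-domain}. Let $X$ be the domain with underlying set $\omega^\omega$ in which the names of $x$ are all functions computing $x$.

\begin{cor}\label{cor-free}
A sentence without disjunction is in $\Th_X(\M/\{f\mid f\text{ is not low}\})$ if and only if it is provable in $\IQC$.
\end{cor}
\begin{proof}
One direction is Proposition \ref{prop-sound}. For the other, let $\A$ be the set of non-low functions. By Theorem \ref{thm-muchnik}, an unprovable sentence fails in some structure in $\M_w/\A$. The same assignment of mass problems is a structure over $X$ in $\M/\A$. We show by induction that for each disjunction-free $\psi$ there is a Turing functional $I_\psi$ such that, for all $f$ and all $\vec x\leq_T f$:
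\begin{enumerate}[\rm (a)]
\item if $f\Vdash\psi(\vec x)$, then $I_\psi(f)\in\sem{\psi(\vec x)}$;
\item if $f$ computes some $u\in\sem{\psi(\vec x)}$, then $f\Vdash\psi(\vec x)$.
\end{enumerate}
For atoms and $\bot$, let $I_\psi$ be the identity. For the other formulas, put
\begin{align*}
I_{\psi\wedge\chi}(f)&=I_\psi(f)\oplus I_\chi(f),&
I_{\psi\to\chi}(f)&=\lambda u.I_\chi(f\oplus u),\\
I_{\exists x\psi}(f)&=f\oplus I_\psi(f),&
I_{\forall x\psi}(f)&=\lambda a.I_\psi(f\oplus a).
\end{align*}
Then (a) follows from the induction hypothesis; for $\exists$, note that $f$ is a name of every $x\leq_T f$. Statement (b) is immediate for $\wedge$ and $\exists$. For $\to$, if $g\geq_T f$ forces $\psi$, then $g$ computes $u\cdot I_\psi(g)\in\sem{\chi}$, so $g$ forces $\chi$. For $\forall$, if $g\geq_T f$ and $x\leq_T g$, then $g$ computes $u\cdot g\in\sem{\psi(x)}$, so $g$ forces $\psi(x)$.

By (b), a disjunction-free sentence which is not forced by the computable functions has no computable solution.
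\end{proof}

We have not determined the exact complexity of the theories in Theorem \ref{thm-main}. Also, the proof of Proposition \ref{prop-wf} uses an enumeration of the domain. If one asks for validity over all domains at once, we therefore only know from Theorem \ref{thm-domain} that the resulting logic is strictly larger than $\IQC$.

\begin{question}
Is there a non-trivial factor $\M/\A$ for which the set of sentences that hold over all domains is computably enumerable?
\end{question}

\begin{thebibliography}{99}

\bibitem{basu-simpson}
S.~S. Basu and S.~G. Simpson, \emph{Mass problems and intuitionistic higher-order logic}, Computability \textbf{5} (2016), 29--47.

\bibitem{bbc}
S.~Berardi, M.~Bezem and T.~Coquand, \emph{On the computational content of the axiom of choice}, J. Symbolic Logic \textbf{63} (1998), 600--622.

\bibitem{berger-oliva}
U.~Berger and P.~Oliva, \emph{Modified bar recursion and classical dependent choice}, Logic Colloquium '01, Lecture Notes in Logic, vol.~20, 2005, pp.~89--107.

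\bibitem{gssss}
H.~Ganchev, P.~Shafer, T.~A. Slaman, A.~Sorbi and M.~I. Soskova, \emph{Intuitionism and computing with partial information}, arXiv:2605.20841, 2026.

\bibitem{kolmogorov}
A.~Kolmogorov, \emph{Zur Deutung der intuitionistischen Logik}, Math. Z. \textbf{35} (1932), 58--65.

\bibitem{kuyper-muchnik}
R.~Kuyper, \emph{Natural factors of the Muchnik lattice capturing IPC}, Ann. Pure Appl. Logic \textbf{164} (2013), 1025--1036; arXiv:1210.6538.

\bibitem{kuyper-medvedev}
R.~Kuyper, \emph{Natural factors of the Medvedev lattice capturing IPC}, Arch. Math. Logic \textbf{53} (2014), 865--879; arXiv:1311.2010.

\bibitem{kuyper-fo}
R.~Kuyper, \emph{First-order logic in the Medvedev lattice}, Studia Logica \textbf{103} (2015), 1185--1224; arXiv:1408.5311.

\bibitem{medvedev}
Yu.~T. Medvedev, \emph{Degrees of difficulty of the mass problems}, Dokl. Akad. Nauk SSSR \textbf{104} (1955), 501--504.

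\bibitem{muchnik}
A.~A. Muchnik, \emph{On strong and weak reducibility of algorithmic problems}, Sibirsk. Mat. Zh. \textbf{4} (1963), 1328--1341.

\bibitem{vanoosten}
J.~van Oosten, \emph{Realizability: an introduction to its categorical side}, Elsevier, 2008.

\bibitem{plisko-1977}
V.~E. Plisko, \emph{The nonarithmeticity of the class of realizable predicate formulas}, Math. USSR-Izv. \textbf{11} (1977), 453--471.

\bibitem{plisko-1984}
V.~E. Plisko, \emph{Absolute realizability of predicate formulas}, Math. USSR-Izv. \textbf{22} (1984), 291--308.

\bibitem{rogers}
H.~Rogers, Jr., \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.

\bibitem{skvortsova}
E.~Z. Skvortsova, \emph{A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment of the Medvedev lattice}, Siberian Math. J. \textbf{29} (1988), 133--139.

\bibitem{sorbi}
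A.~Sorbi, \emph{The Medvedev lattice of degrees of difficulty}, Computability, Enumerability, Unsolvability, London Math. Soc. Lecture Note Ser., vol.~224, Cambridge University Press, 1996, pp.~289--312.

\bibitem{sorbi-terwijn-2008}
A.~Sorbi and S.~A. Terwijn, \emph{Intermediate logics and factors of the Medvedev lattice}, Ann. Pure Appl. Logic \textbf{155} (2008), 69--85.

\bibitem{sorbi-terwijn-2012}
A.~Sorbi and S.~A. Terwijn, \emph{Intuitionistic logic and Muchnik degrees}, Algebra Universalis \textbf{67} (2012), 175--188.

\bibitem{spector}
C.~Spector, \emph{Provably recursive functionals of analysis: a consistency proof of analysis by an extension of principles formulated in current intuitionistic mathematics}, Proc. Sympos. Pure Math., vol.~5, Amer. Math. Soc., 1962, pp.~1--27.

\bibitem{tvd}
A.~S. Troelstra and D.~van Dalen, \emph{Constructivism in mathematics}, vol.~I, North-Holland, 1988.

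\end{thebibliography}

\end{document}
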